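\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\length}{{\rm length}}

\title[Long self-contracted curves]
{Long self-contracted curves in finite-dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Euclidean space $\R^n$, the length of a continuous
self-contracted curve is at most $n^{O(n)}$ times the distance between
its endpoints. We construct a norm on $\R^n$ for which this ratio
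reaches $\exp(cn^{5/3})$, and a norm within a universal factor of the
Euclidean one for which it reaches $\exp(cn^{3/2})$. We also show that
the largest ratio among polyhedral norms with at most $N$ facets is
$N^{\Theta(n)}$ whenever $n^2\le N\le e^{\sqrt n}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This work deals with the length of self-contracted curves in normed
spaces of large dimension. These curves originate in the study of
gradient systems. Bounded gradient orbits of real-analytic or definable
functions have finite length, by the inequalities of S.~\L ojasiewicz
\cite{Loja} and K.~Kurdyka \cite{Kur}. A convex function need not satisfy
any such inequality (see \cite{BDLM}). To treat the convex case,
A.~Daniilidis, O.~Ley and S.~Sabourau \cite{DLS} singled out a metric
property of the orbits, which makes sense for every norm.

\begin{definition}[Self-contracted curve]\label{def:sc}
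A map $\gamma$ from an interval $[a,b]$ to a normed space is
\emph{self-contracted} if, for each $t\in[a,b]$, the function
$s\mapsto\|\gamma(s)-\gamma(t)\|$ is nonincreasing on $[a,t]$. We write
$D(\gamma)=\|\gamma(a)-\gamma(b)\|$.
\end{definition}

It is shown in \cite{DLS} that $\length(\gamma)\le(8\pi+2)D(\gamma)$ for
continuous self-contracted curves of the Euclidean plane. Finiteness of
the length in the Euclidean space $\R^n$ was obtained in \cite{DDDL} and
\cite{LMV}. Combined with an earlier estimate of P.~Manselli and C.~Pucci
\cite{MP}, it gives, for continuous curves,
\begin{equation}\label{eq:euclid}
\length(\gamma)\le\exp(Cn\log n)\,D(\gamma)\qquad(n\ge2).
\end{equation}
The constant in such an inequality controls the paths of several methods
of convex optimization, independently of their data. We refer to
\cite{BD} and \cite{GBR} for these applications and for the discrete
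setting.
\smallskip

The proof of \eqref{eq:euclid} relies on the scalar product. A.~Lemenant
\cite{Lem} asked what remains true for other norms, and settled the case
of smooth uniformly convex planes. E.~Stepanov and Y.~Teplitskaya
\cite{ST} then proved that the ratio $\length(\gamma)/D(\gamma)$ is
bounded in every finite-dimensional normed space, by a constant which
depends on the space. Finiteness is also known in Riemannian and Finsler
manifolds and in several classes of metric spaces (see \cite{DDDR},
\cite{Ohta}, \cite{Zol}, \cite{LOZ}). These results do not say whether
\eqref{eq:euclid} itself extends to all norms. The largest ratio that we
know of in the literature is $2^n-1$, from an example of Z.~L\'angi and
S.~Lengyel \cite{LL}, and it is compatible with~\eqref{eq:euclid}.
\smallskip

We show that \eqref{eq:euclid} fails by a power of $n$ in the exponent.
In the three statements below, $c$, $C$ and $K$ are positive universal
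constants, $n$ is larger than a universal constant, and curves are
nonconstant.

\begin{theorem}[Main result]\label{thm:main}
There exist a polyhedral norm on $\R^n$ and a continuous curve $\gamma$,
self-contracted for this norm, such that
$$
\length(\gamma)\ge\exp\big(c\,n^{5/3}\big)\,D(\gamma).
$$
\end{theorem}

The doubling constant of a normed space of dimension $n$ is at most
$5^n$. Thus, even among normed spaces, there is no length estimate which
is polynomial in the doubling constant. Moreover, a bounded change of the
Euclidean norm is enough to destroy \eqref{eq:euclid}.

\begin{theorem}[Norms equivalent to the Euclidean norm]\label{thm:iso}
There exist a norm on $\R^n$ with $|x|_2\le\|x\|\le K|x|_2$ for all $x$,
and a continuous curve $\gamma$, self-contracted for this norm, such that
$$
\length(\gamma)\ge\exp\big(c\,n^{3/2}\big)\,D(\gamma).
$$
\end{theorem}

For polyhedral norms with not too many facets, the construction is
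optimal up to the constant in the exponent.

\begin{theorem}[Polyhedral norms]\label{thm:poly}
Let $\Lambda(n,N)$ be the supremum of $\length(\gamma)/D(\gamma)$ over
all norms on $\R^n$ whose unit ball is a polytope with at most $N$
facets, and all self-contracted curves $\gamma$. If
$n^2\le N\le e^{\sqrt n}$, then
$$
N^{cn}\le\Lambda(n,N)\le N^{Cn}.
$$
The lower bound is achieved by continuous curves.
\end{theorem}

Our curves are built in successive levels. At each level, the curve
visits $M$ points at mutual distance about $1$, and near each of them it
runs through many tiny copies of a curve of the next level. This
multiplies the length by about $M$. The tiny copies must be invisible to
the linear forms which compute the distances to the remaining points, and
each independent form costs one dimension. Two devices keep this cost
low. First, we place the points on a paraboloid, so that these forms span
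a space of dimension only $r+1$, although $\log M$ is of order
$\sqrt{nr}$. Second, $r$ of these dimensions are shared by $r$
consecutive levels. For $r$ of order $n^{1/3}$, there is room for about
$n$ levels with $\log M$ of order $n^{2/3}$. Random codes and the lifting
to a paraboloid are classical tools, and so is the idea of gaining length
by winding tightly around a segment (see, for instance, \cite{DDD}).
\smallskip

The exact order of growth over all norms is not determined here. The
upper bound that we prove for an arbitrary norm is $\exp(Cn^2\log n)$,
and we do not know whether the exponent $5/3$ is optimal.
\smallskip

The plan is the following. Section~\ref{sec:basic} collects elementary
facts and two auxiliary curves. The upper bounds are proved in
Section~\ref{sec:upper}. We construct the norm in Section~\ref{sec:norm}
and the curves in Section~\ref{sec:curves}. Theorem~\ref{thm:main} is
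deduced in Section~\ref{sec:proof}, and Theorems~\ref{thm:iso} and
\ref{thm:poly} in Section~\ref{sec:two}.

\bigskip

\textit{Notations}. We write $\langle\cdot,\cdot\rangle$, $|\cdot|_2$ and
$|\cdot|_\infty$ for the canonical scalar product, the Euclidean norm and
the maximum norm of a coordinate space. The length of a curve is the
supremum of the lengths of its inscribed polygonal lines, measured with
the norm under consideration. A point \emph{slides} from $x$ to $x'$
during a time interval if, after an affine change of time, its position
is $x+(3t^2-2t^3)(x'-x)$, $t\in[0,1]$. Its velocity then vanishes at both
ends, and its speed is at most twice its average speed.

\section{Self-contracted curves in normed spaces}\label{sec:basic}

\begin{remark}[Elementary reductions]\label{rem:basic} \ \\
(i) A finite sequence $x_1,\dots,x_p$ is called self-contracted if
$\|x_j-x_k\|\le\|x_i-x_k\|$ whenever $i\le j\le k$. This property passes
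to subsequences, and it holds for the vertices of every polygonal line
inscribed in a self-contracted curve. If $x_i=x_k$, then all intermediate
terms are equal. Hence it suffices to prove upper bounds for sequences of
distinct points.\smallskip

\noindent (ii) Definition~\ref{def:sc} applies to seminorms as well.
Taking the quotient by the kernel, and then an $\ell_\infty$-sum with
copies of $\R$, changes no distance on the curve. Hence it suffices to
prove lower bounds for seminorms in dimension at most $n$. If the
seminorm is the maximum of $N_0$ linear forms, the resulting norm on
$\R^n$ has at most $N_0+2n$ facets.
\end{remark}

Our first auxiliary curve is a continuous form of the classical twisted
ring counter. Define $w:[0,+\infty)\to[0,1]^{1000}$ as follows. We have
$w(0)=0$ and, during $[i,i+1]$, the coordinate of index $i$ modulo $1000$
moves with unit speed to the other endpoint of $[0,1]$, while the other
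coordinates stay fixed.

\begin{lemma}[The counter]\label{lem:counter}
Fix $t\ge0$. On the range $0\le t-s\le999$, the function
$s\mapsto|w(s)-w(t)|_\infty$ is nonincreasing, and
$$
\min\{1,(t-s)/2\}\le|w(s)-w(t)|_\infty\le1.
$$
\end{lemma}

\begin{proof}
Two moves of the same coordinate are separated by a time $999$, so every
coordinate is monotone on $[s,t]$. Moreover, $[s,t]$ either contains an
interval $[i,i+1]$ or is covered by two such intervals.
\end{proof}

\begin{definition}[Repetition of a curve]\label{def:rep}
Let $\gamma:[0,T]\to X$ be a curve in a vector space, let $\rho$ be the
inverse of a positive integer, and set $\lambda=\rho/300$. The curve
$\gamma^\rho:\R\to X$ vanishes outside $[1,2]$. Cut $[1,2]$ into
intervals of length $\rho$, and each of them into five equal parts.
During these five parts, $\gamma^\rho$ successively slides from $0$ to
$\lambda\gamma(0)$, rests, runs through $\lambda\gamma$ with an
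increasing affine change of time, rests, and slides from
$\lambda\gamma(T)$ to $0$. The union of the three middle parts is called
a \emph{window}.
\end{definition}

Note that every value of $\gamma^\rho$ is a nonnegative multiple of a
value of $\gamma$.

\begin{lemma}[Chords of a repetition]\label{lem:rep}
Suppose that $\|\gamma\|\le R$ on $[0,T]$ for some seminorm. Then
$\|\gamma^\rho\|\le\rho R/300$. If $s<t$ do not lie in a common window,
then
$$
\|\gamma^\rho(s)-\gamma^\rho(t)\|\le\frac R{30}\,(t-s).
$$
\end{lemma}

\begin{proof}
The first bound is clear, and it implies the second when
$t-s\ge\rho/5$. If $t-s<\rho/5$, then $[s,t]$ meets no central part of a
window. The speed on $[s,t]$ is then at most $2\lambda R/(\rho/5)=R/30$.
\end{proof}

\section{Upper estimates for the length}\label{sec:upper}

The argument of this section is a quantitative form of the induction of
\cite{ST}, which, like \cite{DLS}, separates horizontal and vertical
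chords. Fix a norm on $\R^n$ and set
$$
\mu=\frac1{17n^2},\qquad\delta=\frac\mu{4n}.
$$
A \emph{chain of order $k$} consists of linear forms
$\varphi_1,\dots,\varphi_k$ of norm at most $1$ and unit vectors
$u_1,\dots,u_k$ such that $\varphi_i(u_i)\ge1/2$ for all $i$, and
$|\varphi_i(u_j)|\le\mu$ for $i<j$.

\begin{lemma}[Chains are short]\label{lem:chain}
There is no chain of order $2n$.
\end{lemma}

\begin{proof}
Otherwise, let $U$ be the lower triangular part of the matrix
$(\varphi_i(u_j))$, diagonal included. The operator norm of $U$ is at
most $2n$, and $U$ lies within $2n\mu$ of a matrix of rank at most $n$.
Hence $n$ of its singular values are at most $2n\mu$. This gives
$4^{-n}\le\det U\le(4n^2\mu)^n=(4/17)^n$, a contradiction.
\end{proof}

\begin{proposition}[Length upper bound]\label{prop:upper}
Let $\Psi$ be a finite subset of the dual unit ball. Assume that every
nonzero vector has a norming functional within distance $\delta$ of
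$\Psi$. Then every self-contracted curve satisfies
$$
\length(\gamma)\le\big(211\,n^3\,\#\Psi\big)^{2n}D(\gamma).
$$
\end{proposition}

\begin{proof}
Say that a self-contracted sequence $x_1,\dots,x_p$ of distinct points
has \emph{order $k$} if, for some chain of order $k$,
\begin{equation}\label{eq:order}
\varphi_i(x-x')\ge-\delta\|x-x'\|\quad
\text{whenever $i\le k$ and $x$ precedes $x'$.}
\end{equation}
Let $\Lambda_k\in[0,+\infty]$ be the least constant such that all these
sequences have length at most $\Lambda_kD$, where $D=\|x_1-x_p\|$. Every
sequence has order $0$, and $\Lambda_{2n}=0$ by Lemma~\ref{lem:chain}. It
is therefore enough to show, for $k<2n$, that
\begin{equation}\label{eq:rec}
1+\Lambda_k\le211\,n^3\,\#\Psi\,(1+\Lambda_{k+1}).
\end{equation}

Take a sequence of order $k$. If $x$ precedes $x'$, call the pair
$(x,x')$ \emph{vertical} when $\varphi_i(x-x')>\mu\|x-x'\|$ for some $i$.
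By \eqref{eq:order}, a vertical pair satisfies
$\sum_i\varphi_i(x-x')\ge\frac\mu2\|x-x'\|$. Set $y_0=x_p$ and, as long
as possible, let $y_{j+1}$ be the last term before $y_j$ such that
$(y_{j+1},y_j)$ is vertical. If this list does not end with $x_1$, append
$x_1$ to it. Put $R_j=\|y_{j+1}-y_j\|$. The sum over the vertical pairs
telescopes, and the appended pair has length at most $2D$. Thus
$$
\sum_jR_j\le\Big(\frac{2k}\mu+2\Big)D\le70\,n^3D.
$$

Fix $j$. The terms $x$ strictly between $y_{j+1}$ and $y_j$ lie within
$R_j$ of $y_j$, and $|\varphi_i(x-y_j)|\le\mu\|x-y_j\|$ for $i\le k$.
Give $x$ a colour $\varphi\in\Psi$ within $\delta$ of a norming
functional $\varphi_x$ of $x-y_j$. If $x$ precedes another such term
$x'$, then
$$
\varphi_x(x-x')\ge\|x-y_j\|-\|x'-y_j\|\ge0.
$$
Consequently each nonempty colour class has order $k+1$: add to the chain
its colour and the direction of $x-y_j$, for any $x$ in the class. The
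class therefore has length at most $2R_j\Lambda_{k+1}$.

Consider a step of the original sequence between $y_{j+1}$ and $y_j$. If
it ends at $y_j$, its length is at most $R_j$. If it ends at the first
term of a class, its length is at most $2R_j$. Otherwise, by
self-contractedness, it is no longer than the step of the class which has
the same end. These steps thus have total length at most
$3\,\#\Psi\,(1+\Lambda_{k+1})R_j$. Summing over $j$ gives \eqref{eq:rec}.
\end{proof}

We may take for $\Psi$ a $\delta$-net of the dual sphere with at most
$(3/\delta)^n$ elements or, for a polyhedral norm, the $N\ge2n$ forms
which define the facets. This yields the following.

\begin{corollary}[General and polyhedral norms]\label{cor:upper}
For $n\ge2$, a self-contracted curve in a normed space of dimension $n$
has length at most $\exp(Cn^2\log n)D(\gamma)$. If the unit ball has $N$
facets, its length is at most $N^{Cn}D(\gamma)$.
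\end{corollary}

\section{Construction of the norm}\label{sec:norm}

Fix $\varepsilon=1/100$ and positive integers $m,r$. We endow $\R^r$ with
the normalized scalar product $u\cdot v=\frac1r\sum_iu_iv_i$ and its norm
$|\cdot|$, so that $\one=(1,\dots,1)$ is a unit vector. Let
$E=(\R^m)^r$, and for $c,\xi\in E$ set
$$
[c,\xi]=\big(\langle c_1,\xi_1\rangle,\dots,\langle c_r,\xi_r\rangle\big)\in\R^r.
$$
A \emph{word} is an element $a$ of $E$ all of whose entries are
$\pm m^{-1/2}$. It satisfies $[a,a]=\one$.

\begin{lemma}[Almost orthogonal words]\label{lem:code}
Let $m\ge30000$ and $c_0=\varepsilon^2/32$. Draw at most $e^{c_0rm}$
words, independently and uniformly. With probability at least $1/2$, any
two of the draws $a,b$ satisfy $|[a,b]|\le\varepsilon$.
\end{lemma}

\begin{proof}
The variable $Z=\sqrt m\,\langle a_i,b_i\rangle$ is a normalized sum of
independent signs, so $\mathbb E\,e^{sZ}\le e^{s^2/2}$. Averaging over
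$s=g/\sqrt2$, with $g$ a standard Gaussian variable, gives
$\mathbb E\,e^{Z^2/4}\le\sqrt2$. By independence and Markov's inequality,
$$
\mathbb P\big(|[a,b]|>\varepsilon\big)\le2^{r/2}e^{-\varepsilon^2rm/4}
\le e^{-\varepsilon^2rm/8}.
$$
It remains to sum over the pairs.
\end{proof}

Fix now positive integers $H$, $J$, $S\ge H$ and $M\ge300$, and put
$L=HJ$. The integers $l=1,\dots,L$ are called \emph{levels}. They are
grouped into $J$ \emph{blocks} of $H$ consecutive levels, and
$j(l)=\lceil l/H\rceil$ is the block of $l$. We assume given disjoint
sets of words $\C_1,\dots,\C_L$, with union $\C$, such that
\begin{equation}\label{eq:code}
\#\C_l\ge M+1\ \text{ for all }l,\qquad
|[a,b]|\le\varepsilon\ \text{ for all distinct }a,b\in\C.
\end{equation}
Let $\Theta=\{[a,b]\mid a,b\in\C,\ a\ne b\}$. An \emph{address} is an
element $\alpha$ of $\C_1\times\dots\times\C_L$. A \emph{prefix of level
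$l$} is an element $\pi$ of $\C_1\times\dots\times\C_{l-1}$. We write
$\alpha\succ\pi$ if $\alpha$ begins with $\pi$, and $\pi a$ for $\pi$
followed by a word $a\in\C_l$. Finally, set $\kappa=1/10$ if $H>1$, and
$\kappa=0$ if $H=1$.
\smallskip

We lift a word $a$ to the point
$V(a)=\big((a_ia_i^{T})_{i\le r},\,a\big)$ of the space
$F=(\R^{m\times m})^r\times E$. For a word $c$, define a linear form on
$F$ by
$Q_c\big((A_i)_i,\xi\big)=\frac1r\sum_i\langle A_ic_i,c_i\rangle-\kappa\,\one\cdot[c,\xi]$.
Then
\begin{equation}\label{eq:Q}
Q_c(V(a))=|[c,a]|^2-\kappa\,\one\cdot[c,a].
\end{equation}
Consider the space
$$
Y=F\times E^S\times\R^L\times(\R^r)^J,\qquad y=(v,\xi,q,\beta).
$$
The components $\xi_l\in E$ of $\xi$ are indexed modulo $S$. In
particular, distinct levels of one block correspond to distinct
components. For an address $\alpha$ and $\theta\in\Theta$, set
\begin{gather*}
Q^\alpha_l(y)=q_l+Q_{\alpha_l}(v)\in\R,\qquad
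B^\alpha_j(y)=\beta_j+\sum_{k:\,j(k)=j}[\alpha_k,\xi_k]\in\R^r,\\
\psi^\alpha_{l,\theta}(y)=
\frac{Q^\alpha_l(y)+(\kappa\one-2\theta)\cdot B^\alpha_{j(l)}(y)}{|\one-\theta|^2}.
\end{gather*}
The linear form $\psi^\alpha_{l,\theta}$ depends on $\alpha$ only through
its entries in the block of $l$.

\begin{definition}[The seminorm]\label{def:norm}
Let $X=Y\times Y\times(\R^{1000})^{L+1}\times\R^L$, with points
$x=(y^1,y^2,e,\tau)$. For $l\le L$, set
$$
P_l(x)=\max_{\sigma,\theta,\alpha}\big|\psi^\alpha_{l,\theta}(y^\sigma)+\tau_l\big|,
$$
where $\sigma\in\{1,2\}$, $\theta\in\Theta$ and $\alpha$ is any address.
For $l\le L+1$, let $\|x\|_{\ge l}$ be the largest of the numbers
$P_k(x)$, $l\le k\le L$, and $|e_k|_\infty$, $l\le k\le L+1$. Our
seminorm is $\|x\|=\|x\|_{\ge1}$.
\end{definition}

Counting coordinates, we find
\begin{equation}\label{eq:dim}
\dim X=2\big(rm^2+rm+Srm+L+Jr\big)+1001\,L+1000.
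\end{equation}
We shall use the following inequality. If $H>1$, $\theta\in\Theta$,
$s\ge1/2$ and $|z|\le3\varepsilon/2$, then
\begin{equation}\label{eq:penalty}
\frac{(\kappa\one-2\theta)\cdot(z-s\one)}{|\one-\theta|^2}\le-\frac1{30}.
\end{equation}
Indeed, the numerator is at most
$\frac32\varepsilon(\kappa+2\varepsilon)-\frac12(\kappa-2\varepsilon)=-0.0382$,
and the denominator is at most $1.0201$.
\smallskip

Until the end of this section, $\pi$ is a prefix of level $l\le L$. For
$a,b\in\C_l$, possibly equal, we define a point $p(a,b)\in Y$. Its first
coordinates are
$$
v=\tfrac12\big(V(a)+V(b)\big),\qquad\xi_l=\tfrac12(a+b),
$$
the other components of $\xi$ being zero. We set $q_k=0$ for $k>l$ and
$\beta_j=0$ for $j>j(l)$. The remaining coordinates are determined by the
equations
\begin{equation}\label{eq:vanish}
Q^\alpha_k=0\quad(k\le l),\qquad B^\alpha_j=0\quad(j\le j(l)),
\qquad\text{where }\alpha\succ\pi a.
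\end{equation}
At this point, these equations involve no entry of $\alpha$ beyond the
level $l$. Since $Q_a(V(a)+V(b))$ and $[a,a+b]$ are symmetric in $a$ and
$b$, we have $p(a,b)=p(b,a)$.

\begin{lemma}[Values at the vertices]\label{lem:vertex}
Let $p=p(a,b)$, let $\theta\in\Theta$, and let $\alpha$ be an address
with $\alpha_l=c$.
\begin{enumerate}
\item[(a)] If $\alpha\succ\pi a$ or $\alpha\succ\pi b$, then
$\psi^\alpha_{k,\theta}(p)=0$ for all $k\le l$.
\item[(b)] We have $-1\le\psi^\alpha_{l,\theta}(p)\le0$. If $a=b\ne c$,
this number is at most $-1/2$, and it equals $-1$ for $\theta=[c,a]$.
\item[(c)] If $k\ne l$, then $|\psi^\alpha_{k,\theta}(p)|\le1/7$.
\item[(d)] Let $k<l$, $\alpha\succ\pi$ and $c\notin\{a,b\}$. Then
$\psi^\alpha_{k,\theta}(p)=0$ if $j(k)<j(l)$, and
$\psi^\alpha_{k,\theta}(p)\le-1/30$ if $j(k)=j(l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows from \eqref{eq:vanish} and the symmetry of $p$.
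For every address we have
\begin{equation}\label{eq:B}
B^\alpha_{j(l)}(p)=\tfrac12\big([c,a]+[c,b]-\one-[a,b]\big)
\end{equation}
and $Q^\alpha_l(p)=Q_c(v)-Q_a(v)$. Put
$G(z)=|z-\theta|^2/|\one-\theta|^2$. In view of \eqref{eq:Q}, the terms
containing $\kappa$ cancel, and
$$
\psi^\alpha_{l,\theta}(p)=\tfrac12\big(G([c,a])+G([c,b])-1-G([a,b])\big).
$$
Here $G(\one)=1$, and $0\le G(z)\le\varepsilon$ when
$|z|\le\varepsilon$. This expression vanishes if $c\in\{a,b\}$. It equals
$G([c,a])-1$ if $a=b\ne c$, and it lies within $\varepsilon$ of $-1/2$ if
$a,b,c$ are distinct. This proves (b).

Let $k\ne l$. The words $\alpha_k$ and (for $k<l$) $\pi_k$ differ from
$a$ and $b$, so
$|Q^\alpha_k(p)|\le2\varepsilon(\varepsilon+\kappa)$. A block $j\ne j(l)$
contains at most one level congruent to $l$ modulo $S$, so that
$|B^\alpha_j(p)|\le2\varepsilon$. By \eqref{eq:B},
$|B^\alpha_{j(l)}(p)|\le1+\varepsilon$. Hence
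$$
|\psi^\alpha_{k,\theta}(p)|\le
\frac{2\varepsilon(\varepsilon+\kappa)+(\kappa+2\varepsilon)(1+\varepsilon)}{(1-\varepsilon)^2}<\frac17,
$$
which is (c).

In (d), if $j(k)<j(l)$, then $\psi^\alpha_{k,\theta}$ depends only on
$\pi$ and $\theta$, and (a) applies. If $j(k)=j(l)$, then $H>1$ and
$Q^\alpha_k(p)=0$, and we conclude by \eqref{eq:B} and
\eqref{eq:penalty}.
\end{proof}

The points $p(a,b)$ do not force a form of level $l$ to agree with $\pi$
on the earlier levels of its block. This is the role of the next vector.

\begin{lemma}[Selection of the prefix]\label{lem:d}
There is a vector $d\in Y$, equal to $0$ if $H=1$, such that for all
$\theta\in\Theta$:
\begin{enumerate}
\item[(a)] $\psi^\alpha_{k,\theta}(d)=0$ if $\alpha\succ\pi$ and $k\le l$;
\item[(b)] $\psi^\alpha_{l,\theta}(d)\le-1/30$ if $\alpha_k\ne\pi_k$ for
some $k<l$ with $j(k)=j(l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
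Let $I=\{k<l\mid j(k)=j(l)\}$. Take $v=0$, $q=0$, $\xi_k=\pi_k$ for
$k\in I$, and the other components of $\xi$ equal to zero. For
$j\le j(l)$, choose $\beta_j$ so that $B^\alpha_j(d)=0$ when
$\alpha\succ\pi$, and take the other $\beta_j$ equal to zero. Then (a)
holds. For any address, $Q^\alpha_l(d)=0$ and
$B^\alpha_{j(l)}(d)=\sum_{k\in I}([\alpha_k,\pi_k]-\one)$. Applying
\eqref{eq:penalty} to each nonzero term, we get (b).
\end{proof}

\section{Construction of the curves}\label{sec:curves}

We keep the data of Section~\ref{sec:norm}, and we set
$$
T=300M,\qquad\eta=1/T,\qquad A=1+700\eta\le2.
$$

\begin{proposition}[Curves of level $l$]\label{prop:curves}
For every $l\in\{1,\dots,L+1\}$ and every prefix $\pi$ of level $l$,
there is a Lipschitz curve $\gamma=(y^1,y^2,e,\tau):[0,T]\to X$ with the
following properties.
\begin{enumerate}
\item[(i)] The maps $y^1,y^2$ are of class $C^1$, with zero derivative at
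$0$ and $T$. Moreover $\|\gamma\|\le3$, and $e_k=0$, $\tau_k=0$ for
$k<l$.
\item[(ii)] The curve $\gamma$ is self-contracted for
$\|\cdot\|_{\ge l}$.
\item[(iii)] For $k<l$ and all $s,t$, we have
$P_k(\gamma(s)-\gamma(t))\le\frac12\|\gamma(s)-\gamma(t)\|_{\ge l}$.
\item[(iv)] For $k<l$ and all $\sigma,\theta,t$, we have
$\max_{\alpha\succ\pi}\psi^\alpha_{k,\theta}(y^\sigma(t))=0$.
\item[(v)] The length of $\gamma$ for $\|\cdot\|_{\ge l}$ is at least
$(M/300)^{L+1-l}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by downward induction on $l$. For $l=L+1$, let one coordinate of
$e_{L+1}$ be $t/T$, and let all other coordinates vanish.

Let now $l\le L$. Choose any distinct words $a_0,\dots,a_M$ in $\C_l$,
and let $\gamma_i$ be the curve already constructed for the prefix
$\pi a_i$.
\medskip

\noindent{\it Step 1. Definition of the curve.}
The segment joining $p(a,a)$ to $p(a,b)$ will be called an \emph{edge
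with label $a$}. For $0\le i<M$, the interval $[300i,300(i+1)]$ is the
\emph{period} $i$. We first define two curves $p^1,p^2:[0,T]\to Y$.
During the first third of the period $i$, both rest at $p(a_i,a_i)$, and
their label is $a_i$. During the second third, $p^2$ rests while $p^1$
slides to $p(a_i,a_{i+1})$ and then to $p(a_{i+1},a_{i+1})$, spending a
time $50$ on each edge. During the last third, $p^1$ rests while $p^2$
makes the same journey. By Lemma~\ref{lem:vertex}(b),(c), the speed of
$\hat p=(p^1,p^2,0,0)\in X$ is at most $1/25$.

Let $\hat d=(d,d,0,0)\in X$, with $d$ given by Lemma~\ref{lem:d}. Fix a
$C^1$ function $\chi:\R\to[0,1]$ which vanishes outside $[0,3]$, equals
$1$ on $[1,2]$, and satisfies $|\chi'|\le2$. On the period $i$, set
$$
u(t)=\rho_i\,\chi(t-300i)\,\hat d+\gamma_i^{\rho_i}(t-300i).
$$
The numbers $\rho_i$ will be fixed in Step~3. From now on we require
$\rho_i(\|\hat d\|+1)\le\eta/2$, so that
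\begin{equation}\label{eq:usmall}
\|u(t)\|\le\rho_i(\|\hat d\|+1)\le\eta/2\quad\text{on the period }i.
\end{equation}
The translates by $300i$ of the windows of $\gamma_i^{\rho_i}$ are called
the windows of $\gamma$.

The coordinates $e_l$ and $\tau_l$ of $\hat p+u$ vanish. We obtain
$\gamma$ from $\hat p+u$ by replacing them with
$$
e_l(t)=A\,w(t),\qquad\tau_l(t)=-\eta t.
$$
Property (i) follows from the construction, from
Lemma~\ref{lem:vertex}(b),(c) and from \eqref{eq:usmall}.
\medskip

\noindent{\it Step 2. Signs of the linear forms.}
Fix $\sigma,\theta,t$, and let $a$ be the label of $p^\sigma(t)$. We have
\begin{equation}\label{eq:zero}
\max_{\alpha\succ\pi a}\psi^\alpha_{k,\theta}(y^\sigma(t))=0
\qquad\text{for all }k\le l.
\end{equation}
Indeed, these forms vanish at $p^\sigma(t)$ and at $d$. The remaining
term of $y^\sigma(t)$ is either zero or, with $a=a_i$, comes from a
nonnegative multiple of a point of $\gamma_i$, and $\gamma_i$ satisfies
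(iv).

We claim that (iv) holds for $\gamma$, and that
\begin{equation}\label{eq:neg}
\psi^\alpha_{l,\theta}(y^\sigma(t))\le0\qquad\text{for every address }\alpha.
\end{equation}
If $u(t)=0$, both claims follow from \eqref{eq:zero} and
Lemma~\ref{lem:vertex}(a),(b),(d). Otherwise $p^\sigma(t)=p(a,a)$, with
$a=a_i$. To prove (iv), take $k<l$ and $\alpha\succ\pi$. If $\alpha_l=a$
or $j(k)<j(l)$, the form $\psi^\alpha_{k,\theta}$ is one of those in
\eqref{eq:zero}. If not, its value is at most $-1/30+\eta/2<0$, by
Lemma~\ref{lem:vertex}(d) and \eqref{eq:usmall}.

To prove \eqref{eq:neg}, we distinguish three situations. If
$\alpha_l\ne a$, the value is at most $-1/2+\eta/2$. If $\alpha$ agrees
with $\pi a$ at all levels $k\le l$ of the block of $l$, the form is one
of those in \eqref{eq:zero}. In the remaining situation,
Lemma~\ref{lem:d}(b) applies. As $\chi=1$ on the support of
$\gamma_i^{\rho_i}$, Lemmas~\ref{lem:rep} and \ref{lem:vertex}(b) then
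show that the value is at most
$\rho_i\,\chi(t-300i)\,(-\frac1{30}+\frac1{100})\le0$.
\medskip

\noindent{\it Step 3. Choice of the scales.}
We choose $\rho_0,\rho_1,\dots$ in this order, with no further condition
on $\rho_0$. Once $\rho_0,\dots,\rho_{i-1}$ are fixed, $\gamma$ is known
on $[0,300i]$. Consider there the finitely many functions
$f=\psi^\alpha_{l,\theta}\circ y^\sigma$. They are of class $C^1$, they
are nonpositive by \eqref{eq:neg}, and their derivatives vanish at both
endpoints. Hence $f'=0$ wherever $f=0$. By compactness, there is
$\omega_i>0$ such that, for all these functions and all
$s\in[0,300i]$,
\begin{equation}\label{eq:omega}
f(s)\ge-\omega_i\quad\Longrightarrow\quad f'(s)\le\eta.
\end{equation}
We take $\rho_i$ so small that $\|u\|\le\omega_i/2$ on the period $i$.
\medskip

\noindent{\it Step 4. Short chords.}
Let $0<t-s\le2$ and $\Delta=\gamma(s)-\gamma(t)$.

Suppose first that $s$ and $t$ lie in a common window, in the period $i$.
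Then
\begin{equation}\label{eq:split}
\Delta=\Delta'+\Delta'',\qquad
\Delta'=\frac{\rho_i}{300}\big(\gamma_i(s')-\gamma_i(t')\big),
\end{equation}
where $s\mapsto s'$ is nondecreasing and $s'\le t'$. The vector
$\Delta''$ has only two nonzero coordinates: one coordinate of $e_l$,
equal to $\pm A(t-s)$, and $\tau_l=\eta(t-s)$. By (iii) for $\gamma_i$,
we have $P_l(\Delta)\le\frac12\|\Delta'\|_{\ge l+1}+\eta(t-s)$.
Therefore
\begin{equation}\label{eq:window}
\|\Delta\|_{\ge l}=\max\big\{\|\Delta'\|_{\ge l+1},\,A(t-s)\big\}.
\end{equation}
This is a nonincreasing function of $s$, by (ii) for $\gamma_i$. For
$k<l$ we have $P_k(\Delta)=P_k(\Delta')$, so the inequality of (iii)
holds.

Suppose next that $s$ and $t$ lie in no common window. Apart from $e_l$,
the contributions to $\Delta$ come from $\hat p$, from $\chi$, from at
most one repetition and from $\tau_l$. By Lemma~\ref{lem:rep}, all the
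numbers $P_k(\Delta)$, and the numbers $|e_k(s)-e_k(t)|_\infty$ with
$k\ne l$, are at most
$$
\Big(\frac1{25}+\eta+\frac1{10}+\eta\Big)(t-s)\le\frac{t-s}4.
$$
Lemma~\ref{lem:counter} now gives
\begin{equation}\label{eq:short}
\|\Delta\|_{\ge l}=A\,|w(s)-w(t)|_\infty\ge\frac{t-s}2.
\end{equation}
Again $\|\Delta\|_{\ge l}$ is nonincreasing in $s$, and the inequality of
(iii) holds.
\medskip

\noindent{\it Step 5. Long chords.}
Let $t-s\ge2$ and $\Delta=\gamma(s)-\gamma(t)$. Set
$$
\Phi(s,t)=\max_{\sigma,\theta,\alpha}
\psi^\alpha_{l,\theta}\big(y^\sigma(s)-y^\sigma(t)\big)+\eta(t-s).
$$
By Lemma~\ref{lem:vertex}(c) and \eqref{eq:usmall}, the numbers
$P_k(\Delta)$ and $|e_k(s)-e_k(t)|_\infty$ are at most $2/7+\eta<1/2$ for
$k\ne l$. By Lemma~\ref{lem:vertex}(b),
$|\psi^\alpha_{l,\theta}(y^\sigma(s)-y^\sigma(t))|\le1+\eta$. It follows
that
\begin{equation}\label{eq:Phiup}
\Phi(s,t)\le P_l(\Delta)\le\max\{\Phi(s,t),1\},\qquad
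\Phi(s,t)\le1+\eta(t-s+1).
\end{equation}

Assume that $t-s\ge600$, and let $i=\lfloor s/300\rfloor$. At least one
of $p^1,p^2$ is at rest at time $t$. Say $p^\sigma(t)=p(b,b)$, where
necessarily $b\in\{a_{i+2},\dots,a_M\}$. The label $a$ of $p^\sigma(s)$
is $a_i$ or $a_{i+1}$, so $\theta=[a,b]$ belongs to $\Theta$. By
\eqref{eq:zero}, there is $\alpha\succ\pi a$ with
$\psi^\alpha_{l,\theta}(y^\sigma(s))=0$. By Lemma~\ref{lem:vertex}(b),
$\psi^\alpha_{l,\theta}(p(b,b))=-1$. Hence
\begin{equation}\label{eq:Philow}
\Phi(s,t)\ge1-\|u(t)\|+\eta(t-s)\qquad\text{if }t-s\ge600.
\end{equation}

From \eqref{eq:Phiup} and \eqref{eq:Philow}, we have $\Phi(s,t)<A$ if
$t-s\le600$, and $\Phi(s,t)>A$ if $t-s\ge800$. On the other hand,
$|e_l(s)-e_l(t)|_\infty$ never exceeds $A$, and it equals $A$ for
$2\le t-s\le800$. Altogether,
\begin{equation}\label{eq:long}
\|\Delta\|_{\ge l}=\max\{A,\Phi(s,t)\}\qquad\text{whenever }t-s\ge2.
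\end{equation}
This completes the proof of (iii).

The function $s\mapsto\|\Delta\|_{\ge l}$ is continuous. In view of
Step~4 and \eqref{eq:long}, property (ii) will follow if $\Phi(\cdot,t)$
is nonincreasing on $[0,t-600]$. This function is the maximum of finitely
many $C^1$ functions. It is thus Lipschitz and, for almost every $s$, its
derivative is $f'(s)-\eta$, where
$f=\psi^\alpha_{l,\theta}\circ y^\sigma$ realizes the maximum. Let $t$
belong to the period $i'$, so that $s\le300i'$. By
Lemma~\ref{lem:vertex}(b), $f(t)\ge-1-\|u(t)\|$. Together with
\eqref{eq:Philow}, this gives
$$
f(s)\ge f(t)+1-\|u(t)\|\ge-2\|u(t)\|\ge-\omega_{i'}.
$$
Then $f'(s)\le\eta$ by \eqref{eq:omega}, and (ii) is proved.
\medskip

\noindent{\it Step 6. Length.}
The period $i$ contains $1/\rho_i$ disjoint windows. By
\eqref{eq:window}, each of them contributes at least $\rho_i/300$ times
the length of $\gamma_i$. There are $M$ periods, and (v) follows.
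\end{proof}

Taking $l=1$ and the empty prefix, we obtain the following.

\begin{corollary}[Length lower bound]\label{cor:lower}
Under the assumption \eqref{eq:code}, the space $X$ contains a Lipschitz
curve $\gamma$, self-contracted for $\|\cdot\|$, with $D(\gamma)\le6$ and
$\length(\gamma)\ge(M/300)^L$.
\end{corollary}

\section{Proof of the main result}\label{sec:proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lfloor(n/1012)^{1/3}\rfloor$, and take
$$
m=r=H=S=k,\qquad J=k^2,\qquad L=k^3,\qquad
M=\big\lfloor e^{c_0k^2/2}\big\rfloor.
$$
For large $n$ we have $L(M+1)\le e^{c_0rm}$. Lemma~\ref{lem:code} thus
provides sets $\C_1,\dots,\C_L$ satisfying \eqref{eq:code}; the words are
distinct because $[a,a]=\one$. By \eqref{eq:dim},
$\dim X\le1012\,k^3\le n$. For large $n$, the curve of
Corollary~\ref{cor:lower} satisfies
$$
\length(\gamma)\ge\frac16\Big(\frac M{300}\Big)^{k^3}D(\gamma)
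\ge e^{c_0k^5/4}\,D(\gamma).
$$
We conclude by Remark~\ref{rem:basic}(ii).
\end{proof}

\begin{remark}[Smooth norms]
If discontinuous curves are allowed, the norm of Theorem~\ref{thm:main}
can be taken with a $C^\infty$ unit sphere of positive curvature. Apply
the theorem in dimension $n-1$, and take the vertices $x_i$ of an
inscribed polygonal line which carries half of the length. For the norm
$\|x\|+|t|$ on $\R^{n-1}\times\R$ and small $h>0$, the sequence
$(x_i,ih)$ satisfies the inequalities of Remark~\ref{rem:basic}(i)
strictly when $i<j$. These finitely many inequalities persist under a
small perturbation of the norm.
\end{remark}

\section{Two special classes of norms}\label{sec:two}

Throughout this section, $n$ is large and
$$
r=H=1,\qquad m=S=\lfloor\sqrt n/4\rfloor,\qquad
J=L=\lfloor n/2000\rfloor.
$$
Then $\kappa=0$, $d=0$ and $L\le m^2$. By \eqref{eq:dim}, we also have
$\dim X\le n$.

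\subsection{Polyhedral norms with few facets}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The upper bound is contained in Corollary~\ref{cor:upper}. For the lower
bound, take $M=\lfloor N^{c_0/10}\rfloor$. Since $N\le e^{\sqrt n}$, we
have $L(M+1)\le e^{c_0m}$. By Lemma~\ref{lem:code}, we can satisfy
\eqref{eq:code} with $\#\C_l=M+1$.

The scalar product of two words takes at most $m+1$ values, so
$\#\Theta\le m+1$. Since $H=1$, the form $\psi^\alpha_{l,\theta}$ depends
on $\alpha$ only through $\alpha_l$. The norm given by
Remark~\ref{rem:basic}(ii) therefore has at most
$$
4L(m+1)(M+1)+2000(L+1)+2n\le n^{3/2}M\le N^{3/4}M\le N
$$
facets. Finally $M/300\ge N^{c_0/20}$, because $N\ge n^2$ is large, and
Corollary~\ref{cor:lower} gives the result.
\end{proof}

\subsection{Norms equivalent to the Euclidean norm}

We shall choose the words so that the Euclidean length of every chord of
the curve is controlled by its seminorm.

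\begin{proof}[Proof of Theorem~\ref{thm:iso}]
{\it Step 1. Choice of the words.}
Let $M=\lfloor e^{c_0m/2}\rfloor$, and form each $\C_l$ by $2(M+1)$
independent uniform draws. For a fixed word $c$ and a random word $a$,
the variable $\langle c,a\rangle^4$ lies in $[0,1]$ and has mean at most
$3/m^2$. Hoeffding's inequality \cite{Hoe} states that the average of
$\nu$ independent copies of a variable with values in $[0,1]$ exceeds its
mean by more than $h$ with probability at most $e^{-2\nu h^2}$. Hence,
outside an event of probability at most
$2L^2(M+1)e^{-4(M+1)/m^4}$, which tends to $0$,
\begin{equation}\label{eq:moment}
\frac1{\#\C_l}\sum_{a\in\C_l}\langle c,a\rangle^4\le\frac4{m^2}
\qquad\text{for all $l$ and all }c\in\C\setminus\C_l.
\end{equation}
By Lemma~\ref{lem:code}, we may assume that both \eqref{eq:code} and
\eqref{eq:moment} hold. The corresponding averages of
$\langle c,a\rangle^2$ are then at most $2/m$.

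Let $\pi$ be a prefix of level $l$. As $L\le m^2$, the quantity
$$
R_\pi(a)=\sum_{k<l}\langle\pi_k,a\rangle^4
+\sum_{k<l,\ k\equiv l\ (\mathrm{mod}\ m)}\langle\pi_k,a\rangle^2
$$
has average at most $6$ on $\C_l$. In the proof of
Proposition~\ref{prop:curves}, we can thus choose $a_0,\dots,a_M$ with
$R_\pi(a_i)\le12$, and we do so for every prefix. Now $R_\pi(a)$ is the
sum of the squares of the coordinates $q_k$, $\beta_k$ of $p(a,a)$ with
$k<l$. Moreover, $p(a,b)$ is the midpoint of $p(a,a)$ and $p(b,b)$,
except in the coordinates $q_l$ and $\beta_l$, which lie in $[-1,1]$. All
the vertices used therefore satisfy $|p(a,b)|_2^2\le2+1+12+2=17$. By
Lemma~\ref{lem:rep} and downward induction, all our curves satisfy
$|u|_2\le1$ and
$$
|\gamma|_2\le\sqrt{34}+2\sqrt{1000}+2<100.
$$

\noindent{\it Step 2. Euclidean length of the chords.}
Let $\gamma$ be one of the curves of level $l$, let $s\le t$ and
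$\Delta=\gamma(s)-\gamma(t)$. Suppose that $l\le L$ and that $s,t$ lie in
no common window. The Euclidean speeds of $\hat p$, $e_l$ and $\tau_l$
are bounded by a universal constant. Using Lemma~\ref{lem:rep} for
$|\cdot|_2$ when $t-s\le2$, and the bound on $|\gamma|_2$ otherwise, we
get $|\Delta|_2\le C\min\{t-s,2\}$. By \eqref{eq:short} and
\eqref{eq:long}, there is a universal constant $K_1\ge1$ such that
\begin{equation}\label{eq:K1}
|\Delta|_2\le K_1\|\Delta\|_{\ge l}.
\end{equation}
This also holds at the level $L+1$, where there are no windows.

If $s,t$ lie in a common window, we claim that
\begin{equation}\label{eq:K2}
|\Delta|_2\le(K_1+6)\|\Delta\|_{\ge l}-3(t-s).
\end{equation}
We argue by downward induction, using the decomposition
\eqref{eq:split}. We have $|\Delta''|_2\le3(t-s)$. By \eqref{eq:window},
both $t-s$ and $\|\Delta'\|_{\ge l+1}$ are at most
$\|\Delta\|_{\ge l}$. If $s',t'$ lie in no common window of $\gamma_i$,
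then \eqref{eq:K2} follows from \eqref{eq:K1} for $\gamma_i$. Otherwise
$0<s'\le t'<T$, so $s$ and $t$ lie in the central part of their window,
and
$$
\frac{\rho_i}{300}(t'-s')=5M(t-s)\ge2(t-s).
$$
The induction hypothesis gives
$|\Delta'|_2\le(K_1+6)\|\Delta'\|_{\ge l+1}-6(t-s)$, and \eqref{eq:K2}
follows again.
\medskip

\noindent{\it Step 3. The norm.}
Set $K_2=K_1+6$. View $X$ as a coordinate subspace of $\R^n$, extend
$\|\cdot\|$ by orthogonal projection, and define
$$
\|x\|'=\max\big\{K_2\|x\|,\,|x|_2\big\}.
$$
Each linear form in Definition~\ref{def:norm} has Euclidean norm at most
$\big(1+(2+8\varepsilon^2)(1-\varepsilon)^{-4}\big)^{1/2}<2$. Thus
$|x|_2\le\|x\|'\le2K_2|x|_2$. By Step~2, $\|\cdot\|'$ agrees with
$K_2\|\cdot\|$ on every chord of the curve of level $1$. This curve is
therefore self-contracted for $\|\cdot\|'$, and its length is at least
$\frac16(M/300)^LD(\gamma)\ge\exp(cn^{3/2})D(\gamma)$.
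\end{proof}

\end{document}
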